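\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Birman--Wenzl symmetries: flatness without semisimplicity,\\
Poincar\'e series, and the Koszul property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Proof}{\noindent{\em Proof.}\ }
\newcommand{\QED}{\hfill$\Box$\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ot}{\otimes}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\BW}{\mathrm{BW}}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a Birman--Wenzl symmetry on a finite dimensional complex vector space $V$, with parameters $q$ and $\nu$, where $q$ is not a root of unity or $q=1$. No skew-invertibility is assumed, and $\dim V$ is arbitrary. Donin and Shnider proved that deformations of $S$ give flat deformations of the associated quadratic algebras and quantum semigroup, provided that all the Birman--Wenzl algebras are semisimple. We show that this hypothesis is never satisfied, because $\nu=\pm q^N$ for an integer $N$. We then prove that every deformation is flat nevertheless.

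The proof determines the structure of $S$. It has a birank $(m|2n)$, and the algebra it generates on $V^{\ot k}$ is the centralizer algebra of the supergroup $OSp(m|2n)$. The quantum vector space of $S$ is Koszul, with Poincar\'e series $\prod_{j=1}^{2n}(1+\beta_jt)/\prod_{i=1}^m(1-\alpha_it)$, where the $\alpha_i$ and the $\beta_j$ are positive and satisfy a reciprocity law. This is the orthogonal and symplectic counterpart of the theory of Hecke symmetries due to Gurevich, Ph\`ung H\^o Hai and Davydov.
\end{abstract}

\section{Quadratic algebras, Birman--Wenzl symmetries, and notations}
\label{s1}

Vector spaces are complex unless another field is named. For $J\subset V\ot V$ let $(V,J)$ be the quadratic algebra $T(V)/(J)$. It is Koszul if and only if, for every $k$, the copies of $J$ in the positions $i,i+1$ generate a distributive lattice of subspaces of $V^{\ot k}$ \cite[Ch.~2, Theorem 4.1]{PP}. We write $H_Q(t)=\sum_k\dim Q^k\,t^k$ for the Poincar\'e series of a graded algebra $Q$.

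A map of free $\C[[h]]$-modules of finite rank is {\em flat} if its cokernel is free. Equivalently, its rank at $h=0$ equals its rank over $\C((h))$. A deformation of a graded algebra is flat if its homogeneous components are free.

Let $q,\nu,x$ be parameters with $q,\nu$ invertible and $(q-q^{-1})(x-1)=\nu^{-1}-\nu$. The Birman--Wenzl algebra $\BW_k$ \cite{BW} has invertible generators $S_1,\dots,S_{k-1}$ and generators $K_1,\dots,K_{k-1}$. Generators whose indices differ by at least two commute. The other relations, in which $|i-j|=1$, are
\begin{gather*}
S_i-S_i^{-1}=(q-q^{-1})(1-K_i),\qquad K_i^2=xK_i,\qquad S_iK_i=K_iS_i=\nu K_i,\\
S_iS_jS_i=S_jS_iS_j,\qquad K_iS_j^{\pm1}K_i=\nu^{\mp1}K_i,\qquad K_iK_jK_i=K_i,\\
S_iS_jK_i=K_jS_iS_j=K_jK_i .
\end{gather*}
This algebra is free of rank $(2k-1)!!$ over any ring of parameters \cite{Mo}. For $q=\nu=1$ and $x=\delta$ it is the Brauer algebra $\Br_k(\delta)$, whose generators we call $\sigma_i$ and $e_i$.

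A {\em Birman--Wenzl (BW) symmetry} on a finite dimensional space $V$ is a pair of operators $S$ and $K\neq0$ on $V\ot V$ whose copies in the positions $i,i+1$ satisfy these relations. If $q^2\neq1$, then $S$ determines $K$, and up to rescaling $S$ this is the notion used in \cite[Section 3]{DS}. Let $A_k(S)$ be the image of $\BW_k$ in $\End(V^{\ot k})$, and put
$$r=\operatorname{rank}K .$$
For skew-invertible $S$ one has $r=1$ \cite{IOP}, but we do not assume this. We call $q$ {\em admissible} if $q=1$ or $q$ is not a root of unity. All results below concern admissible $q$.

The algebra $\BW_2$ has characters $\chi_+,\chi_-,\chi_0$, which send $(S,K)$ to $(q,0)$, $(-q^{-1},0)$ and $(\nu,x)$ respectively. They define three quadratic algebras
$$Q_\epsilon=\bigl(V,\ \im(S-\chi_\epsilon(S))+\im(K-\chi_\epsilon(K))\bigr),\qquad \epsilon=+,-,0 .$$
If $x\ne0$, then $V\ot V$ is the sum of three joint eigenspaces, and the $Q_\epsilon$ are the algebras attached to this decomposition in \cite{DS}. Following \cite{FRT}, we also consider the {\em quantum vector space}
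$$E=\bigl(V,\Ker(S+q^{-1})\bigr)$$
and the {\em quantum semigroup} $M(V)$. The latter is the quadratic algebra on $\End(V)$ whose relations are the commutators $[S,X]$ and $[K,X]$, $X\in\End(V)^{\ot2}$. Thus
\begin{equation}\label{e1}
M(V)^k=\End(V^{\ot k})\big/\bigl[A_k(S),\End(V^{\ot k})\bigr].
\end{equation}
A {\em deformation} of a BW symmetry is a BW symmetry $(S_h,K_h)$ over $\C[[h]]$ which reduces to the given one at $h=0$. Its parameters $q_h,\nu_h,x_h$ may depend on $h$.

We shall compare these objects with representations of $G=OSp(m|2n)$. Let $U=\C^{m|2n}\neq0$ be the vector representation and $G_0=O(m)\times Sp(2n)$ the even subgroup. Let $\Rep G$ be the category of finite dimensional representations whose parity is given by the action of $(1,-1)\in G_0$. Put $B_k=\End_G(U^{\ot k})$, and let $\add X$ denote the direct summands of finite sums of copies of $X$. Recall that the Brauer category with parameter $\delta$ has objects $0,1,2,\dots$, Brauer diagrams as morphisms, and endomorphism algebras $\Br_k(\delta)$. We use three known facts.

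(A) The tensor functor from the Brauer category with $\delta=m-2n$ to $\Rep G$, $k\mapsto U^{\ot k}$, is full \cite{LZ}. In particular $B_k$ is a quotient of $\Br_k(\delta)$.

(B) Over an algebraically closed field of characteristic zero, the Brauer category has a nonzero proper tensor ideal only if $\delta\in\Z$. Every such ideal is the kernel of the functor to $\Rep OSp(m|2n)$ for a unique pair with $m-2n=\delta$, the pair $(0|0)$ being allowed here \cite[Theorem 7.1.1]{Co1}.

(C) Every indecomposable projective object of $\Rep G$ is a direct summand of a tensor power of $U$ \cite[Lemma 7.5]{CH}.

Let $P$ be the representation of $G$ induced from the trivial representation of $G_0$. For every $X$ the object $X\ot P$ is induced from $X|_{G_0}$. It therefore depends only on $X|_{G_0}$, and it is both injective and projective. So {\em every short exact sequence in $\Rep G$ splits after tensoring with $P$}.

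The central element $-1\in G$ acts trivially on $P$. Hence by (C) each indecomposable summand of $P$ occurs in an even tensor power of $U$. It then occurs in all higher even powers, because the surjection $U^{\ot2}\to\C$ splits after tensoring with a projective object. We fix $a$ such that $P\in\add U^{\ot a}$.

\section{Quadratic algebras and projective modules}
\label{s2}

In this section we obtain a flatness criterion in which the object $P$ takes the place of semisimplicity. The device of splitting morphisms by tensoring with one object comes from the theory of abelian envelopes; see \cite{EHS,Co2}.

A {\em tower} with parameter $\delta$, over a field of characteristic zero or over $\C[[h]]$, is a sequence of $\Br_k(\delta)$-modules $M_k$, $k\geq0$, with the following properties. Each $M_k$ is free of finite rank over the ground ring, $M_0$ has rank one, $e_1$ acts nontrivially on $M_2$, and
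\begin{equation}\label{e2}
M_{k+l}\cong M_k\ot M_l\quad\text{as }\Br_k\ot\Br_l\text{-modules}.
\end{equation}
No compatibility between the isomorphisms (\ref{e2}) is required.

\begin{proposition}\label{p2.1}
Let $M$ be a tower over an algebraically closed field. Then $\delta\in\Z$, and there is a unique pair $(m|2n)\neq(0|0)$ with $m-2n=\delta$ such that each $M_k$ is a faithful module over the quotient $B_k$ of $\Br_k(\delta)$.
\end{proposition}

\Proof Let $J_k$ be the annihilator of $M_k$. By (\ref{e2}) we have $J_k\ot1\subset J_{k+1}$, and $f\ot e_1\in J_{k+2}$ implies $f\in J_k$. Let $\mathcal J$ be the tensor ideal of the Brauer category generated by all the $J_k$. We claim that $\mathcal J\cap\Br_k=J_k$.

An element of $\mathcal J\cap\Br_k$ is a sum of composites $gfg'$ with $g':k\to l$, $f\in J_l$, $g:l\to k$ and $l\geq1$. Write $\cup:0\to2$ and $\cap:2\to0$ for the cup and the cap. The identity
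$$f=(1^{\ot l}\ot\cap)\,(f\ot1\ot1)\,(1^{\ot(l-1)}\ot\cup\ot1)$$
allows us to increase $l$ by two. So we may assume $l=k+2s$ with $s\geq0$. Then
$$(gfg')\ot e_1^{\ot s}=(g\ot\cup^{\ot s})\,f\,(g'\ot\cap^{\ot s})\in J_l ,$$
and hence $gfg'\in J_k$. This proves the claim.

The ideal $\mathcal J$ is proper since $J_0=0$. It is nonzero since $(2k-1)!!>(\dim M_1)^{2k}$ for large $k$. Now apply (A) and (B). The pair $(0|0)$ is excluded because $J_1=0$. \QED

We call $(m|2n)$ the {\em birank} of the tower.

Suppose that the modules of a tower over a field factor through the algebras $B_k$, not necessarily faithfully. An object $X\in\add U^{\ot k}$ is the image of an idempotent $N\times N$ matrix $\varepsilon$ over $B_k$, and we put $F_k(X)=\varepsilon M_k^N$. This is an additive functor with $F_k(U^{\ot k})=M_k$. By (\ref{e2}) there are isomorphisms
\begin{equation}\label{e3}
F_{k+l}(X\ot Y)\cong F_k(X)\ot F_l(Y),
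\end{equation}
natural in $X$ and $Y$.

Assume that $F_a(P)\neq0$; this is automatic for a tower of birank $(m|2n)$. If $X$ is a subquotient of a sum of copies of $U^{\ot k}$, then $X\ot P\in\add U^{\ot(k+a)}$. So we may define
\begin{equation}\label{e4}
d_k(X)=\frac{\dim F_{k+a}(X\ot P)}{\dim F_a(P)} .
\end{equation}

\begin{proposition}\label{p2.2}
a) The number $d_k(X)$ is additive on short exact sequences and depends only on $X|_{G_0}$. Moreover $d_{k+l}(X\ot Y)=d_k(X)d_l(Y)$.

b) Let $f$ be a rectangular matrix over $B_k$. Its rank as a map between sums of copies of $M_k$ is $d_k(\im f)$, where $\im f$ is taken in $\Rep G$.

c) Suppose the tower has birank $(m|2n)$. Then $d_k(X)>0$ for $X\neq0$. If $f_1,\dots,f_s$ are rows with entries in $B_k$, then their images in $M_k$ generate a distributive lattice if and only if their images in $U^{\ot k}$ do.
\end{proposition}

\Proof a) The first two assertions follow from the properties of $P$. For the third, apply (\ref{e3}) to both sides of
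$$(X\ot P)\ot(Y\ot P)\cong(X\ot Y\ot P)\ot P .$$

b) The morphism $f\ot1_P$ is a split epimorphism onto $\im f\ot P$ followed by a split monomorphism. So $F_{k+a}(f\ot1_P)$ has rank $\dim F_{k+a}(\im f\ot P)$. By (\ref{e3}) this rank is also the rank of $f$ multiplied by $\dim F_a(P)$.

c) Since $M_{k+a}$ is faithful, $F_{k+a}$ kills no nonzero object. This gives positivity.

To a subobject $X\subset U^{\ot k}$ assign the subspace
$$F_{k+a}(X\ot P)\subset M_k\ot F_a(P).$$
The sequence $0\to X\cap Y\to X\oplus Y\to X+Y\to0$ splits after tensoring with $P$, so the assignment preserves sums and intersections. By positivity it is injective. It sends $\im f_i$ to $L_i\ot F_a(P)$, where $L_i$ is the image of $f_i$ in $M_k$. Thus the two lattices in question are isomorphic. \QED

The point of (\ref{e4}) is that it expresses the rank of an arbitrary matrix through ranks of idempotents, and these cannot jump under deformation.

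\begin{proposition}\label{p2.3}
Let $\delta\in\Z$, and let $M$ be a tower over $\C[[h]]$ with parameter $\delta$. Then

a) its special and generic fibers are towers of the same birank;

b) every matrix over the complex algebra $\Br_k(\delta)$ defines a flat map between sums of copies of $M_k$;

c) every matrix over $\Br_k(\delta)\ot\Br_k(\delta)^{\rm op}$ defines a flat map between sums of copies of $\End(M_k)$.
\end{proposition}

\Proof Let $(m|2n)$ be the birank of the generic fiber, taken over the algebraic closure of $\C((h))$. The modules $M_k$ are free, so they factor through $B_k$, and so do their special fibers.

An idempotent matrix over $B_k$ has the same rank on both fibers. Therefore $F_a(P)\ne0$ on both fibers, and the two functions $d_k$ coincide. Proposition \ref{p2.2}~b), applied to each fiber, now gives b). In particular, a nonzero element of $B_k$ acts nontrivially on the special fiber. This gives a).

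For c), regard $M_k^*$ as a left module by means of the anti-automorphism of $\Br_k$ that fixes $\sigma_i$ and $e_i$. This anti-automorphism is the adjoint for the invariant form on $U^{\ot k}$, so it descends to $B_k$. Hence $M_k\ot M_k^*$ is a faithful module over
$$B_k\ot B_k=\End_{G\times G}(U^{\ot k}\boxtimes U^{\ot k}),$$
and these modules satisfy the analogue of (\ref{e2}). Tensoring with $P\boxtimes P$ splits all short exact sequences of $(G\times G)$-modules. So the proofs of Proposition \ref{p2.2}~b) and of part b) apply with $G\times G$, $U\boxtimes U$, $P\boxtimes P$ in place of $G$, $U$, $P$. \QED

We next compute $d_k$ on the symmetric and exterior powers of $U$, taken in the super sense.

\begin{proposition}\label{p2.4}
Let $M$ be a tower over $\C$ of birank $(m|2n)$, and let $r$ be the rank of $e_1$ on $M_2$. There are positive numbers $\alpha_1,\dots,\alpha_m$ and $\beta_1,\dots,\beta_{2n}$ such that
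$$\sum_kd_k(\mathrm{Sym}^kU)\,t^k=\frac{\prod_j(1+\beta_jt)}{\prod_i(1-\alpha_it)},\qquad
\sum_kd_k(\Lambda^kU)\,t^k=\frac{\prod_i(1+\alpha_it)}{\prod_j(1-\beta_jt)} .$$
Each of the multisets $\{\alpha_i\}$ and $\{\beta_j\}$ is invariant under $z\mapsto r/z$.
\end{proposition}

\Proof Let $U_\lambda$ be the Schur functor of a partition $\lambda$ applied to $U$. By Proposition \ref{p2.2}, the rule $s_\lambda\mapsto d_{|\lambda|}(U_\lambda)$ is a homomorphism from the ring of symmetric functions to $\mathbb R$, and it is nonnegative on Schur functions. By Edrei's theorem \cite{Ed}, the first series has the form
$$e^{\gamma t}\prod(1+\beta_jt)\Big/\prod(1-\alpha_it),$$
with $\gamma\geq0$ and with positive $\alpha_i,\beta_j$. Let $m'$ and $n'$ be the numbers of the $\alpha_i$ and of the $\beta_j$; they may be infinite.

The value of $s_\lambda$ is positive exactly when $\gamma>0$ or $\lambda_{m'+1}\leq n'$. On the other hand, $U_\lambda\neq0$ exactly when $\lambda_{m+1}\leq2n$ \cite{BR}. Hence $\gamma=0$, $m'=m$ and $n'=2n$, and $d_{|\lambda|}(U_\lambda)$ is the hook Schur function $s_\lambda(\alpha|\beta)$. Both formulas follow.

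The image of $e_1$ in $U^{\ot2}$ is the trivial representation $\C$, so $d_2(\C)=r$. Consequently $d_{k+2}(X)=r\,d_k(X)$, and
$$d(X)=r^{-k/2}d_k(X)$$
does not depend on $k$. It is multiplicative and depends only on $X|_{G_0}$. Also $d(U_\lambda)=s_\lambda(\bar\alpha|\bar\beta)$, where $\bar\alpha=\alpha/\sqrt r$ and $\bar\beta=\beta/\sqrt r$.

Let $R$ be the rectangle with $m$ rows of length $2n$. Let $R^i$ be obtained from $R$ by adding a box to each of the first $i$ rows, and $R_j$ by adding a row of length $j$. Denote the elementary symmetric functions by $\mathsf e_i$. For $m$ variables $y$ and $2n$ variables $z$, the factorization formula of \cite{BR} gives
$$s_R(y|z)=\prod_{i,j}(y_i+z_j),\qquad s_{R^i}=s_R\,\mathsf e_i(y),\qquad s_{R_j}=s_R\,\mathsf e_j(z).$$
The character of $U_\lambda$ on $G_0$ is $s_\lambda(y|z)$, where $y$ and $z$ are the eigenvalues of the orthogonal and the symplectic component. For these eigenvalues
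$$\mathsf e_m(y)^2=1,\qquad \mathsf e_i(y)=\mathsf e_m(y)\,\mathsf e_{m-i}(y),\qquad \mathsf e_j(z)=\mathsf e_{2n-j}(z).$$
So there are isomorphisms of $G_0$-modules
$$U_{R^m}^{\ot2}\cong U_R^{\ot2},\qquad U_{R^i}\ot U_R\cong U_{R^m}\ot U_{R^{m-i}},\qquad U_{R_j}\cong U_{R_{2n-j}} .$$
Apply $d$ and cancel $s_R(\bar\alpha|\bar\beta)>0$. The first isomorphism gives $\mathsf e_m(\bar\alpha)=1$. The other two then say that the polynomials $\prod(1+\bar\alpha_it)$ and $\prod(1+\bar\beta_jt)$ are palindromic. \QED

\noindent{\bf Remark 2.1.} The use of Edrei's theorem follows Ph\`ung H\^o Hai \cite{Ha} and Davydov \cite{Da}, who applied it to Hecke symmetries. Reciprocity for closed Hecke symmetries was proved in \cite{DH}.

\section{Applications}
\label{s3}

Throughout this section $(S,K)$ is a BW symmetry on $V$ with admissible $q$. We write $[N]_q=(q^N-q^{-N})/(q-q^{-1})$, with $[N]_1=N$.

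\medskip
1). We first find the possible parameters. Let $q\neq1$. For $f\in\BW_k$ one has
$$K_kfK_k=\operatorname{Tr}_k(f)K_k\quad\text{in }\BW_{k+1},$$
where $\operatorname{Tr}_k(f)\in\BW_{k-1}$ is obtained by closing the last strand. Suppose $f$ acts by zero on $V^{\ot k}$. Then $\operatorname{Tr}_k(f)\ot K$ acts by zero on $V^{\ot(k+1)}$, and since $K\neq0$, the element $\operatorname{Tr}_k(f)$ acts by zero on $V^{\ot(k-1)}$. Closing all the strands, we find that the Markov trace of $f$ vanishes.

So the kernel of $\BW_k\to A_k(S)$ lies in the radical of the Markov trace form. If $\nu\notin\pm q^{\Z}$, this form is nondegenerate for all $k$, by Wenzl's formula for its weights \cite[Section 5]{We}. Then $(2k-1)!!\leq(\dim V)^{2k}$ for all $k$, which is impossible. Hence $\nu\in\pm q^{\Z}$. If $q=1$, then $\nu=\pm1$ by the relation between the parameters.

The substitution $(S,q,\nu)\mapsto(-S,q^{-1},-\nu)$ preserves the defining relations. It interchanges $Q_+$ with $Q_-$, and it does not change $Q_0$ or $M(V)$. So we may remove the sign of $\nu$. If $q=\nu=1$, then the spaces $V^{\ot k}$ form a tower with parameter $x$, and $x\in\Z$ by Proposition \ref{p2.1}. We obtain

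\begin{proposition}\label{p3.1}
After the above substitution, if necessary, there is an integer $\delta$ such that
\begin{equation}\label{e5}
\nu=q^{1-\delta},\qquad x=1+[\delta-1]_q .
\end{equation}
\end{proposition}

From now on we assume (\ref{e5}).

\medskip
2). Write $q=e^{\pi i\hbar}$, where $\hbar\notin\Q$, or $\hbar=0$ if $q=1$. In $\Br_k=\Br_k(\delta)$ put $t_{ij}=\sigma_{ij}-e_{ij}$. Consider the Knizhnik--Zamolodchikov connection
\begin{equation}\label{e6}
d-\hbar\sum_{i<j}t_{ij}\,d\log(z_i-z_j)
\end{equation}
on the trivial bundle with fiber $\Br_k$ over the space of $k$ distinct points of $\C$. The $t_{ij}$ act by left multiplication.

The monodromy of (\ref{e6}) is a homomorphism from the braid group to the units of $\Br_k$, and it is an entire function of $(\hbar,\delta)$. For generic values it satisfies the BW relations with the parameters (\ref{e5}) \cite[Section 3]{Ch}. By continuity it defines, for our values, a homomorphism
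$$\theta_k:\BW_k\to\Br_k ,$$
which is the identity when $\hbar=0$. For $k=2$ we have
$$\theta_2(S_1)=\sigma_1e^{\pi i\hbar t_{12}},\qquad \theta_2(K_1)=c\,e_1 .$$
Here $c=x/\delta$ if $\delta\ne0$, and $c=\pi i\hbar\coth\pi i\hbar$ if $\delta=0$. In both cases $c\neq0$. Thus $\theta_2$ matches $\chi_+,\chi_-,\chi_0$ with the characters of $\Br_2$ that send $(\sigma_1,e_1)$ to $(1,0)$, $(-1,0)$ and $(1,\delta)$.

The Jucys--Murphy elements $\sum_{i<j}t_{ij}$, $j=2,\dots,k$, commute and have integer eigenvalues \cite{Na}. So, for disjoint sets $X$ and $Y$, the element $\sum_{i\in X,j\in Y}t_{ij}$ also has integer eigenvalues. Indeed, it equals $\Omega_{X\cup Y}-\Omega_X-\Omega_Y$, where $\Omega_X$ is the sum of the $t_{ij}$ over pairs in $X$, and these three elements commute.

After multiplication by $\hbar$, no two of these eigenvalues differ by a nonzero integer. Hence the Drinfeld associators \cite{Dr} which change the bracketing of the strands are defined and invertible. For fixed $k$ they are holomorphic near our value of $\hbar$. This gives the usual compatibility:
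\begin{equation}\label{e7}
\theta_{k+l}\big|_{\BW_k\ot\BW_l}\ \text{ is conjugate to }\ \theta_k\ot\theta_l\ \text{ by a unit of }\Br_{k+l}.
\end{equation}

We claim that $\theta_k$ is an isomorphism for every $\hbar\notin\Q$. The dimensions are equal, so it suffices to show that the image $\mathcal A$ of $\theta_k$ is all of $\Br_k$. The subspace $\mathcal A$ is invariant under monodromy, and so it spans a flat subbundle $\mathcal N$.

Restrict (\ref{e6}) to a line on which only $z_j$ varies. We get a Fuchsian system on $\mathbb P^1$ with residues $\hbar t_{ij}$ and $-\hbar\sum_{i\neq j}t_{ij}$, up to a common sign. The singularities are regular, so $\mathcal N$ extends to a subbundle of the trivial bundle on $\mathbb P^1$, and the residues preserve its fibers at the poles. By the Fuchs relation its degree is, up to sign, the sum of the traces of the residues on these fibers. The degree therefore lies in $\Z\cap\hbar\Z=0$.

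A subbundle of degree zero of a trivial bundle on $\mathbb P^1$ is constant. So $\mathcal N$ is constant along all these lines, and hence it is the constant subbundle with fiber $\mathcal A$. Since it is flat, $t_{ij}\mathcal A\subset\mathcal A$. The element $\theta_k(S_i)$ is the composite of $\sigma_i$ with a parallel transport, so also $\sigma_i\mathcal A\subset\mathcal A$. The $\sigma_i$ and the $t_{ij}$ generate $\Br_k$, and $1\in\mathcal A$. Hence $\mathcal A=\Br_k$.

Let $M_k$ be the space $V^{\ot k}$ with $\Br_k$ acting through $\theta_k^{-1}$. By (\ref{e7}) these modules form a tower, and $e_1$ has rank $r$ on $M_2$. Applying Proposition \ref{p2.1} we obtain

\begin{theorem}\label{t3.2}
There is a unique pair $(m|2n)\ne(0|0)$ with $m-2n=\delta$, the {\em birank} of $S$, such that $\theta_k$ induces isomorphisms
$$A_k(S)\cong\End_{OSp(m|2n)}\bigl((\C^{m|2n})^{\ot k}\bigr)\qquad\text{for all }k.$$
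\end{theorem}

An identification of the Birman--Wenzl and Brauer towers for $q$ of infinite order, in the wider cyclotomic setting, is given by categorification methods in \cite{Ka}. The analytic construction above suits our purpose because it varies holomorphically with $q$.

\medskip\noindent
{\bf Remark 3.1.} The flatness theorem for BW symmetries in \cite[Proposition 3.1]{DS} assumes that $\BW_k$ is semisimple for all $k$. No BW symmetry with admissible $q$ has this property, since $\Br_k(\delta)$ is not semisimple for $\delta\in\Z$ and large $k$ \cite{Ru}. If $q$ is a root of unity and $q^2\neq1$, the property fails already for the Hecke quotient of $\BW_k$.

When $m\geq2$ and $n\geq1$, even the images $A_k(S)$ are not semisimple for large $k$. In this case $\Rep G$ has an indecomposable projective object that is not simple. Its map to the injective hull of its top is nonzero and not invertible, and by (C) it gives a nonzero element of the radical of $B_k$.

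\medskip
3). We turn to deformations. Let $(S_h,K_h)$ be a deformation of $(S,K)$. The series $q_h$ is constant or transcendental over $\C$, so it is admissible. The algebraic closure of $\C((h))$ is isomorphic to $\C$, and therefore the results of 1) and 2) apply to the generic fiber.

We first check that (\ref{e5}) holds over $\C[[h]]$ with the same $\delta$. If $q_h\neq1$, then $\nu_h=\pm q_h^{1-\delta'}$ for some integer $\delta'$. Setting $h=0$ in this formula, and in the resulting formula for $x_h$, shows that the sign is $+$ and that $\delta'=\delta$. If $q_h=1$, then $\nu_h=1$ and $x_h$ is an integer, so $x_h=\delta$.

Write $q_h=e^{\pi i\hbar(h)}$ with $\hbar(0)=\hbar$. Substitute $\hbar(h)$ into the Taylor series of $\theta_k$ and of the conjugating elements in (\ref{e7}). We obtain homomorphisms
$$\theta_k:\BW_k(q_h,\nu_h,x_h)\to\Br_k[[h]]$$
that satisfy (\ref{e7}). They are isomorphisms, because they are so modulo $h$. Thus the modules $M_k=V^{\ot k}[[h]]$ form a tower over $\C[[h]]$.

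Let $\mathfrak a_\epsilon$ be the right ideal of $\BW_k$ generated by the copies of $\Ker\chi_\epsilon$ in the positions $i,i+1$. Then $Q_\epsilon^k=M_k/\mathfrak a_\epsilon M_k$. Every element of $\BW_k$ is congruent to a scalar modulo $\mathfrak a_\epsilon$, so $\mathfrak a_\epsilon$ is a two-sided ideal. In particular, it does not change when its generators are replaced by conjugates.

By (\ref{e7}), it follows that $\theta_k(\mathfrak a_\epsilon)$ is the ideal defined in the same way in the Brauer algebra, and this ideal does not depend on $h$. Therefore
\begin{equation}\label{e8}
Q_\epsilon^k\ \text{ is the cokernel on $M_k$ of a fixed row with entries in }\Br_k(\delta).
\end{equation}
By Proposition \ref{p2.3}~b), the module $Q_\epsilon^k$ is free.

Similarly, by (\ref{e1}), the module $M(V)^k$ is the cokernel on $\End(M_k)$ of the row $(b\ot1-1\ot b)$, where $b$ runs over a basis of $\Br_k(\delta)$. It is free by Proposition \ref{p2.3}~c). Finally, $B_k[[h]]\to\End(M_k)$ is injective modulo $h$ by Proposition \ref{p2.3}~a), so its image is a direct summand. We have proved

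\begin{theorem}\label{t3.3}
Let $(S_h,K_h)$ be any deformation of a BW symmetry with admissible $q$. Then

a) the birank is constant, and $A_k(S_h)$ is a direct summand of $\End(V^{\ot k})[[h]]$ isomorphic to $A_k(S)[[h]]$;

b) the deformations of the quadratic algebras $Q_+$, $Q_-$ and $Q_0$ are flat;

c) the deformation of the quantum semigroup $M(V)$ is flat.
\end{theorem}

\noindent{\bf Remark 3.2.} Suppose a BW symmetry and its parameters depend holomorphically on a point of a connected complex manifold. Apply Theorem \ref{t3.3} to discs through a point where $q$ is admissible. It shows that the Poincar\'e series of $Q_\epsilon$ and $M(V)$ take their generic values at every such point. So the countable union of exceptional subsets which appears in \cite[Remarks 2.3]{DS} lies, for BW symmetries, over the roots of unity $q\ne1$.

\medskip
4). It remains to compute the Poincar\'e series and to prove the Koszul property. By (\ref{e8}) and Proposition \ref{p2.2}, $\dim Q_\epsilon^k$ is the value of $d_k$ on the corresponding cokernel in $\Rep G$.

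For $Q_-$ this cokernel is $\Lambda^kU$. For $Q_+$ it is $\mathrm{Sym}^kU/\omega\,\mathrm{Sym}^{k-2}U$, where $\omega\in\mathrm{Sym}^2U$ is the invariant tensor. If $m\geq1$, then $\omega$ is monic in one of the even variables, so it is not a zero divisor. Proposition \ref{p2.4} gives
\begin{equation}\label{e9}
H_{Q_-}(t)=\frac{\prod_i(1+\alpha_it)}{\prod_j(1-\beta_jt)},\qquad
H_{Q_+}(t)=(1-rt^2)\frac{\prod_j(1+\beta_jt)}{\prod_i(1-\alpha_it)}\quad(m\geq1).
\end{equation}
If $m=0$, then $\mathrm{Sym}\,U$ is an exterior algebra on $2n$ generators. Multiplication by $\omega$ into degree $k$ is injective for $k\leq n+1$ and surjective for $k\geq n+1$. So $H_{Q_+}$ is then the part of degree at most $n$ of the second expression in (\ref{e9}).

The relations of $Q_\epsilon$ in the positions $i,i+1$ are the image in $M_k$ of the row
$$\bigl(\theta_k(S_i-\chi_\epsilon(S)),\ \theta_k(K_i-\chi_\epsilon(K))\bigr).$$
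This row depends only on $\hbar$ and $\delta$. By Proposition \ref{p2.2}~c), whether $Q_\epsilon$ is Koszul depends only on $q$ and the birank. It is therefore enough to examine one symmetry of each birank.

For $q=1$ take the graded flip on $U$. Then $Q_-=\Lambda U$ and $Q_+=\mathrm{Sym}\,U/(\omega)$. The first has a quadratic Gr\"obner basis, and so does the second if $m\geq1$.

For $q\neq1$ take the standard braiding $S^\circ$ of the vector representation of $OSp_q(m|2n)$; see \cite[formula (3.11.52)]{Is} and \cite{HT}. It is a BW symmetry with $\delta=m-2n$ and $r=1$, on a space with basis $v_1,\dots,v_N$, where $N=m+2n$. Call the first $n$ and the last $n$ basis vectors odd, and the others even. We need only the following features of the explicit formula.

\smallskip
(i) $S^\circ(v_i\ot v_j)=c_{ij}\,v_j\ot v_i+{}$(terms $v_k\ot v_l$ with $k<j$), and $c_{ij}\neq0$.

(ii) $c_{ii}=-q^{-1}$ if $v_i$ is odd, and $c_{ii}=1$ if $2i=N+1$. Otherwise $c_{ii}=q$.

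(iii) Let $m\geq2$ be even and put $s=N/2$. Modulo terms $v_k\ot v_l$ with $k<s$, the operator $qS^\circ$ interchanges $v_s\ot v_{s+1}$ and $v_{s+1}\ot v_s$.

\smallskip
Order words lexicographically. By (i), every $v_jv_i$ with $j>i$ is the leading word of a relation, both in $Q_-$ and in $Q_+$. By (ii), so are the squares of the even vectors in $Q_-$, and the squares of the odd vectors in $Q_+$.

For $m\geq1$ the algebra $Q_+$ has one more leading word. If $m$ is odd, it is the square of the middle vector, by (ii). If $m$ is even, it is $v_sv_{s+1}$, by (iii) and the inequality $q^4\neq1$.

The words that contain none of these leading words span the respective algebras. Their generating series are
\begin{equation}\label{e10}
\frac{(1+t)^m}{(1-t)^{2n}}\quad\text{for }Q_-,\qquad
(1-t^2)\frac{(1+t)^{2n}}{(1-t)^m}\quad\text{for }Q_+\text{ if }m\geq1 .
\end{equation}
In all cases both algebras are spanned by ordered words, so they have polynomial growth.

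Let $(m'|2n')$ be the birank of $S^\circ$. By (\ref{e9}) and polynomial growth, all its $\alpha_i$ and $\beta_j$ are at most $1$. By reciprocity they all equal $1$. Hence
$$m'+2n'=\dim V=m+2n,\qquad m'-2n'=\delta=m-2n,$$
and the birank of $S^\circ$ is $(m|2n)$. Now (\ref{e9}) coincides with (\ref{e10}), so the spanning words are bases. Thus $Q_-$, and $Q_+$ for $m\geq1$, have quadratic Gr\"obner bases, and they are Koszul \cite[Ch.~4]{PP}. As explained above, the same algebras are then Koszul for every BW symmetry.

Finally consider $E$. The transposed operators $(S^T,K^T)$ form a BW symmetry on $V^*$ with the same parameters. Since $\nu\neq-q^{-1}$, we have $\im K^T\subset\im(S^T+q^{-1})$. So the quadratic dual of $E$ is the algebra $Q_-$ of $S^T$, and $E$ is Koszul.

The degree $k$ component of this dual algebra is dual to the subspace of $V^{\ot k}$ annihilated by $\mathfrak a_-$. The antisymmetrizer is a central idempotent of $\Br_k$, and $\theta_k(\mathfrak a_-)$ is its annihilator. So this subspace has the same dimension as $Q_-^k$. Therefore $H_E(t)H_{Q_-}(-t)=1$. Applying this to both fibers of a deformation and using Theorem \ref{t3.3}, we see that $E$ deforms flatly. We obtain

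\begin{theorem}\label{t3.4}
Let $(S,K)$ be a BW symmetry with admissible $q$, normalized by (\ref{e5}), of birank $(m|2n)$ and with $\operatorname{rank}K=r$.

a) There are positive numbers $\alpha_1,\dots,\alpha_m$ and $\beta_1,\dots,\beta_{2n}$, each multiset invariant under $z\mapsto r/z$, such that
$$H_E(t)=\frac{\prod_{j=1}^{2n}(1+\beta_jt)}{\prod_{i=1}^m(1-\alpha_it)},\qquad H_{Q_-}(t)=\frac1{H_E(-t)} .$$
For $m\geq1$ one has $H_{Q_+}(t)=(1-rt^2)H_E(t)$. For $m=0$ one takes the part of degree at most $n$ of this product.

b) The algebras $E$ and $Q_-$ are Koszul, and so is $Q_+$ if $m\geq1$.

c) Every deformation of $(S,K)$ gives a flat deformation of $E$.
\end{theorem}

In particular, $\dim V=\sum\alpha_i+\sum\beta_j\geq(m+2n)\sqrt r$. The condition $m\geq1$ in b) cannot be dropped. For the standard symmetry of birank $(0|4)$ one has $H_{Q_+}=1+4t+5t^2$, and the coefficient of $t^6$ in $1/H_{Q_+}(-t)$ is $-29$.

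The numbers $\alpha_i$, $\beta_j$ and $r$ need not equal $1$. A rank one Temperley--Lieb operator $K$ with $x=-q^2-q^{-2}$ exists on any space of dimension at least two \cite{Gu}. It gives the BW symmetry $S=-q^{-1}-qK$ of birank $(0|2)$, with $\beta_1+\beta_2=\dim V$. Tensoring any BW symmetry with the identity operator on $L\ot L$ multiplies $r$ by $(\dim L)^2$.

For Hecke symmetries the Koszul property is due to Gurevich \cite{Gu}, and the form of the Poincar\'e series to \cite{Ha,Da,DH}. Skryabin \cite{Sk} extended these results to roots of unity under additional hypotheses. For BW symmetries the roots of unity $q\neq1$ are not covered by the present method, since both (\ref{e7}) and the degree argument in 2) use that $\hbar$ is irrational. We do not know whether Theorem \ref{t3.3} holds there.

\end{document}
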